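\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\gn}[1]{\left\|#1\right\|_{\G}}
\DeclareMathOperator{\kde}{kde}
\DeclareMathOperator{\conv}{conv}

\title{$\eps$-Samples for All Kernel Bandwidths at Once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coreset for a kernel density estimate is usually built after the kernel and its bandwidth have been chosen. We show that leaving both open costs almost nothing. Every finite set in $\R^d$ has a weighted subset of size $O(\sqrt d\,\log^2(2d)/\eps)$ whose kernel density estimate has error at most $\eps$ at every query point, for every bandwidth, and for every radial kernel that is positive definite in all dimensions. This covers the Gaussian, Laplace, Mat\'ern and Cauchy kernels. One Gaussian with one bandwidth already needs $\Omega(\sqrt d/\eps)$ points when $d\le 1/\eps^2$, so the size is optimal up to the factor $\log^2(2d)$. Earlier bounds valid for all bandwidths were superlinear in $1/\eps$ even in the plane.

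Without weights we obtain size $O(d^{3/4}\log(2d)/\eps)$. In fixed dimension we find an unweighted subset of the optimal size $O(1/\eps)$ deterministically in $O(n\log n)$ time. The main tool is a dimension-free inequality: as the bandwidth varies, each column of the resolvent of a Gaussian Gram matrix has bounded quadratic variation.
\end{abstract}

\section{Introduction}

Let $P\subset\R^d$ be a set of $n$ points. A profile $k$ with $k(0)=1$, a bandwidth $w>0$, and probability weights $\mu$ on $P$ define the kernel density estimate
\[
\kde^{k,w}_\mu(x)=\sum_{p\in P}\mu(p)\,k\bigl(\|x-p\|/w\bigr).
\]
Write $\mu_P$ for the uniform weights. Let $\mathcal K$ be the class of continuous profiles with $k(0)=1$ for which $k(\|x-p\|)$ is positive definite in every dimension. We look for weights $\mu$ with small support such that
\begin{equation}\label{eq:goal}
\bigl|\kde^{k,w}_\mu(x)-\kde^{k,w}_{\mu_P}(x)\bigr|\le\eps
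\qquad\text{for all }k\in\mathcal K,\ w>0,\ x\in\R^d .
\end{equation}
We call such a $\mu$ a \emph{weighted universal $\eps$-sample}, and its size is the size of its support. If $\mu$ is uniform on its support, we call it an \emph{unweighted} one. An unweighted universal $\eps$-sample is an $\eps$-sample in the sense of Phillips~\cite{Phi13} for all of these kernels together. The class $\mathcal K$ contains
\begin{itemize}
\item the Gaussian $e^{-r^2}$, the Laplace kernel $e^{-r}$, and every $e^{-r^\alpha}$ with $0<\alpha\le2$;
\item the rational quadratic kernels $(1+r^2)^{-a}$, $a>0$, including the Cauchy kernel;
\item the Mat\'ern kernels of every order.
\end{itemize}

\paragraph{The Gaussian range space.}
Put $g_{t,x}(p)=e^{-t\|x-p\|^2}$. For a finitely supported signed measure $\sigma$, write $\sigma(g)=\sum_p\sigma(p)g(p)$ and
\[
\gn{\sigma}=\sup_{t>0,\ x\in\R^d}|\sigma(g_{t,x})| .
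\]
Letting $t\to0$ shows that this norm also bounds $|\sum_p\sigma(p)|$. By Schoenberg's theorem~\cite{Sch38}, $k\in\mathcal K$ exactly when $k(r)=\int e^{-tr^2}\,d\nu(t)$ for a probability measure $\nu$ on $[0,\infty)$. Hence \eqref{eq:goal} is equivalent to $\gn{\mu-\mu_P}\le\eps$. The whole problem is therefore about one range space, the Gaussians of all centers and all widths.

\paragraph{Colorings and discrepancy.}
We view a coloring $\chi:P\to\{-1,+1\}$ as a signed measure and call $\gn\chi$ its \emph{discrepancy}. A \emph{partial coloring} takes values in $[-1,1]$ and equals $\pm1$ on a constant fraction of its domain.

\paragraph{Constructing $\eps$-samples.}
Repeatedly discarding one color class turns colorings of discrepancy $\Delta$ into unweighted samples of size $O(\Delta/\eps)$; see~\cite{Mat99}. Partial colorings do the same for weighted samples. We give both reductions in Section~\ref{sec:samples}.

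\subsection{Our Results}

Throughout, $0<\eps\le1/6$. Implied constants are absolute unless we write $O_d$ or $\Omega_d$. Our main result determines the size of weighted universal samples up to logarithmic factors.

\begin{theorem}\label{thm:main}
Every finite $P\subset\R^d$ has a weighted universal $\eps$-sample of size
\[
O\left(\min\left\{\frac{\sqrt d\,\log^2(2d)}{\eps},\ \frac{\log^4(1/\eps)}{\eps^2}\right\}\right).
\]
For some $P$, every weighted subset with error at most $\eps$ for the single kernel $e^{-\|x-p\|^2}$ has size $\Omega(\min\{\sqrt d/\eps,\ 1/\eps^2\})$.
\end{theorem}

The lower bound is essentially that of Phillips and Tai~\cite{PT20}. Appendix~\ref{sec:lb} proves it with weights allowed.

\begin{theorem}\label{thm:full}
Every set of $n$ points in $\R^d$ has a coloring with
\[
\gn\chi=O\left(\min\left\{d^{3/4}\log(2d),\ \sqrt{d\log(2n)}\,\log^{3/2}(2d)\right\}\right).
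\]
It therefore has an unweighted universal $\eps$-sample of size
\[
O\left(\frac1\eps\min\left\{d^{3/4}\log(2d),\ \sqrt{d\log(2d/\eps)}\,\log^{3/2}(2d)\right\}\right).
\]
\end{theorem}

The first of these bounds is optimal in $\eps$, and the second is nearly optimal in $d$. We do not obtain both properties together without weights.

\begin{theorem}\label{thm:alg}
An unweighted universal $\eps$-sample of size $O_d(1/\eps)$ can be computed deterministically in $O_d(n\log n)$ time.
\end{theorem}

\paragraph{Proof overview.}
For one kernel, the known approach balances the feature vectors of the points in a Hilbert space and then takes a union bound over queries~\cite{PT20}. Doing this for all bandwidths meets two obstacles.

First, there are infinitely many scales. As in~\cite{Phi13}, we match nearby points and give the two ends of a pair opposite signs. A pair of length $\ell$ then matters only for bandwidths within a factor $\mathrm{poly}(d)$ of $\ell$.

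The second obstacle is more serious. The Fourier transforms of two Gaussians are nearly disjoint once their bandwidths differ by a factor $1+C/\sqrt d$, for large $C$. Thus each doubling of the bandwidth contains about $\sqrt d$ nearly orthogonal problems. Putting them into one Hilbert space multiplies the variance by $\sqrt d$, which is the source of the exponent $3/4$ in Theorem~\ref{thm:full}.

Section~\ref{sec:gram} avoids this loss by adapting to the point set. Let $G_t$ be the Gram matrix of the points at parameter $t$. We show that the resolvent $(I+G_t/\lambda)^{-1}$ varies like a martingale: the squared change of any column is at most twice the decrease of its diagonal entry. It follows that any $T$ of the matrices $G_t$ have quadratic forms bounded by $O(\log^3(2T))$ on one common subspace of dimension $0.99n$. Summing the matrices would give only $O(T)$. We need $T=O(d\log(2d))$. Section~\ref{sec:disc} then finds a partial coloring inside such a subspace.

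\subsection{Motivation}

\paragraph{Choosing the kernel afterwards.}
The right bandwidth is often unknown when the data are compressed. It may be selected later, swept over a range, or varied with the query. Three earlier methods give guarantees for all bandwidths.
Joshi et al.~\cite{JKPV11} reduce to balls, which gives size about $\eps^{-2d/(d+1)}$.
Phillips~\cite{Phi13} obtains $\eps^{-2d/(d+2)}$, up to logarithms, from a minimum-cost matching, and notes that the bound extends to all bandwidths.
Phillips and Tai~\cite{PT18} reduce Gaussians to axis-parallel boxes and obtain $O_d(\eps^{-1}\log^{d-1/2}(1/\eps))$.
The logarithms in this last reduction cannot be removed by a better coloring for boxes, whose discrepancy is now known to be $\Theta_d(\log^{d-1/2}n)$ for $d\ge2$~\cite{Nik17,Wei26,Wen26}.
We know of no earlier bound for all bandwidths that is linear in $1/\eps$ for any $d\ge2$.

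\paragraph{Coresets for one kernel.}
For a fixed positive definite kernel with suitable smoothness and decay, Phillips and Tai~\cite{PT20} give size $O(\sqrt{d\log(1/\eps)}/\eps)$. Tai~\cite{Tai22} gives $O_d(1/\eps)$ for a fixed Gaussian. Karnin and Liberty~\cite{KaL19} and Bozzai and Rothvoss~\cite{BR23} improve the logarithmic factor for bounded data. The latter also reach $O_d(\eps^{-1}\sqrt{\log\log(1/\eps)})$ for the Laplace kernel. See~\cite{Coh26} for a recent account of the open cases. All these bounds are unweighted. Theorem~\ref{thm:full} recovers the bound of~\cite{PT20} for all kernels and bandwidths together, up to powers of $\log(2d)$. Theorem~\ref{thm:alg} extends Tai's bound in the same way, and supplies the deterministic and near-linear time constructions asked for in~\cite{Phi13}.

\paragraph{Relationship with maximal inequalities.}
The bound on a common subspace is a weak-type maximal inequality for a semigroup acting on matrices. Inequalities of this kind are known for time averages~\cite{Yea77} and in $L_p$ for $p>1$~\cite{JX07}. We need individual times and have only a trace bound. Comparing a Gaussian with a time average loses a factor $\sqrt d$, as in the work of Stein and Str\"omberg~\cite{SS83}. Our proof uses none of these results.

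\section{Preliminaries}

We write $X\preceq Y$ when $Y-X$ is positive semidefinite (PSD), and $e_p$ for a standard basis vector. For each $t>0$ fix a map $\phi_t$ from $\R^d$ to a real Hilbert space with $\ip{\phi_t(x)}{\phi_t(p)}=g_{t,x}(p)$. Then
\begin{equation}\label{eq:feat}
\|\phi_t(x)\|=1,\qquad \|\phi_t(x)-\phi_t(x')\|^2\le2t\|x-x'\|^2 .
\end{equation}
Let $\T=\{(1+1/d)^i:i\in\Z\}$.

\begin{lemma}\label{lem:grid}
$\gn\sigma\le2\sup_{t\in\T,\,x\in\R^d}|\sigma(g_{t,x})|$.
\end{lemma}
\begin{proof}
Given $t$, take $t'\in\T$ with $t\le t'\le(1+1/d)t$. Let $Z$ be a centered Gaussian vector with covariance $\frac12(1/t-1/t')I$. Convolving Gaussian densities gives $g_{t,x}=(t'/t)^{d/2}\,\E\,g_{t',x+Z}$, and $(t'/t)^{d/2}\le\sqrt e<2$.
\end{proof}

\begin{lemma}\label{lem:pack}
If the points of $A$ are at mutual distance at least $\rho=\sqrt{8d/t}$, then $\sum_{p\in A}g_{t,x}(p)\le2$ for every $x$.
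\end{lemma}
\begin{proof}
At most one point is closer than $\rho/2$ to $x$. By comparing volumes, at most $(i+2)^d$ points have distance in $[i\rho/2,(i+1)\rho/2)$. Each of them contributes at most $e^{-2di^2}$, and $\sum_{i\ge1}((i+2)e^{-2i^2})^d<1$.
\end{proof}

We use the following theorem of Lovett and Meka. They find coordinates within any small $\delta>0$ of $\pm1$, and compactness gives this form.

\begin{theorem}[\cite{LM15}]\label{thm:LM}
Let $u_1,\dots,u_r\in\R^m$ and $c_1,\dots,c_r\ge0$ satisfy $\sum_ie^{-c_i^2/16}\le m/16$. Then some $z\in[-1,1]^m$ has at least $m/2$ coordinates equal to $\pm1$ and satisfies $|\ip{u_i}{z}|\le c_i\|u_i\|$ for all $i$.
\end{theorem}

\section{Gram Matrices across Bandwidths}\label{sec:gram}

Fix a finite set $A\subset\R^d$ and let $G_t=(e^{-t\|p-q\|^2})_{p,q\in A}$. For $\lambda>0$ define
\[
Q_{\lambda,t}=G_t(\lambda I+G_t)^{-1}=I-(I+G_t/\lambda)^{-1}.
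\]
This is a soft projection onto the eigenvalues above $\lambda$. We have $0\preceq Q_{\lambda,t}\preceq I$ and $Q_{\lambda,t}\preceq G_t/\lambda$, so its diagonal entries lie in $[0,1/\lambda]$.

\begin{lemma}\label{lem:res}
For $t\le t'$ and $p\in A$,
\[
\|(Q_{\lambda,t'}-Q_{\lambda,t})e_p\|^2\le2\,(Q_{\lambda,t'}-Q_{\lambda,t})_{pp}.
\]
\end{lemma}
\begin{proof}
Write $R=(I+G_t/\lambda)^{-1}$ and $R'=(I+G_{t'}/\lambda)^{-1}$. Let $\xi$ be a centered Gaussian vector with covariance $2(t'-t)I$, and let $U$ be the diagonal unitary matrix with entries $e^{i\ip{\xi}{p}}$. Then
\[
\theta_{pq}:=\E\,e^{i\ip{\xi}{p-q}}=e^{-(t'-t)\|p-q\|^2}\in[0,1].
\]
So the random Hermitian matrix $X=U(I+G_t/\lambda)U^*$ satisfies
\[
X\succeq I,\qquad X^{-1}=URU^*,\qquad \E X=(R')^{-1}.
\]
The first property gives
\[
(X^{-1}-R')^2\preceq(X^{-1}-R')X(X^{-1}-R')=X^{-1}-2R'+R'XR' .
\]
Take expectations to get $\E(X^{-1}-R')^2\preceq\E X^{-1}-R'$. Conjugation by $U$ preserves the diagonal, so the $(p,p)$ entry of this inequality reads
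\[
\sum_q\bigl(R_{pq}^2+(R'_{pq})^2-2\theta_{pq}R_{pq}R'_{pq}\bigr)\le R_{pp}-R'_{pp}.
\]
For real $a,b$ and $\theta\in[0,1]$ we have
\[
a^2+b^2-2\theta ab=\theta(a-b)^2+(1-\theta)(a^2+b^2)\ge\tfrac12(a-b)^2 .
\]
Hence $\|(R-R')e_p\|^2\le2(R-R')_{pp}$. Finally, $R-R'=Q_{\lambda,t'}-Q_{\lambda,t}$.
\end{proof}

In particular, $(Q_{\lambda,t})_{pp}$ is nondecreasing in $t$. Over any family of nonoverlapping intervals $[t,t']$, the left sides in Lemma~\ref{lem:res} therefore sum to at most $2/\lambda$. We combine this with the binary decomposition from the Rademacher--Menshov inequality. Let $G_t^{\le\Lambda}$ be $G_t$ with its eigenvalues above $\Lambda$ replaced by zero.

\begin{lemma}\label{lem:maj}
Let $0<t_0\le\dots\le t_{T-1}$ and $\Lambda\ge2$. There is a PSD matrix $M$ with diagonal entries $O(\log^2(2T)\log\Lambda)$ such that $G_{t_i}^{\le\Lambda}\preceq M$ for every $i$.
\end{lemma}
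\begin{proof}
Let $L=1+\lceil\log_2T\rceil$, and let $\lambda$ range over the powers of two in $[1,\Lambda]$. For $i\ge1$, let $i^-$ be $i$ with its lowest nonzero binary digit cleared. Define
\[
F_{\lambda,0}=Q_{\lambda,t_0},\qquad F_{\lambda,i}=Q_{\lambda,t_i}-Q_{\lambda,t_{i^-}},\qquad S_\lambda=\sum_{i=0}^{T-1}F_{\lambda,i}^2 .
\]
Each $Q_{\lambda,t_i}$ is a sum of at most $L$ distinct terms $F_{\lambda,i'}$. By Cauchy--Schwarz, $Q_{\lambda,t_i}^2\preceq L\,S_\lambda$.

The intervals $[i^-,i]$ of a given length do not overlap, and there are at most $L-1$ lengths. Also $(F_{\lambda,0}^2)_{pp}\le(Q_{\lambda,t_0})_{pp}\le1/\lambda$. Lemma~\ref{lem:res} thus gives $(S_\lambda)_{pp}\le2L/\lambda$.

Every $s\in[0,\Lambda]$ satisfies
\[
s\le1+8\sum_\lambda\lambda\Bigl(\frac{s}{s+\lambda}\Bigr)^2 .
\]
Indeed, for $s\ge1$ the term with $\lambda\le s<2\lambda$ suffices. Applying this to the eigenvalues of $G_{t_i}$,
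\[
G_{t_i}^{\le\Lambda}\preceq I+8\sum_\lambda\lambda\,Q_{\lambda,t_i}^2\preceq I+8L\sum_\lambda\lambda S_\lambda=:M .
\]
The diagonal entries of $M$ are at most $1+16L^2(1+\log_2\Lambda)$.
\end{proof}

Each $G_t$ has trace $|A|$, and so has at most $|A|/\Lambda$ eigenvalues above $\Lambda$. With $\Lambda$ a large multiple of $T$, we can afford to remove all those eigenvectors. For full colorings we will not remove any, and then the following estimate is sometimes better.

\begin{lemma}\label{lem:shell}
Let $t_0>0$ and $\beta>1$. There is a PSD matrix $M$ with diagonal entries at most $1+\sqrt d\,\ln\beta$ such that $G_t\preceq M$ for all $t\in[t_0,\beta t_0]$.
\end{lemma}
\begin{proof}
Let $\gamma_t$ be the density of $N(0,2tI)$. Then $\sigma^{\mathsf T}G_t\sigma=\int|\sum_p\sigma(p)e^{i\ip\xi p}|^2\gamma_t(\xi)\,d\xi$. Define $M$ by the same formula with $\bar\gamma=\sup_{t_0\le t\le\beta t_0}\gamma_t$ in place of $\gamma_t$. Its diagonal entries equal $\int\bar\gamma$. For a standard Gaussian vector $Z$,
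\[
\int|\partial_t\gamma_t|=\frac1{2t}\,\E\bigl|\|Z\|^2-d\bigr|\le\frac{\sqrt d}{t}.
\]
Now integrate $\bar\gamma\le\gamma_{t_0}+\int_{t_0}^{\beta t_0}|\partial_t\gamma_t|\,dt$ over $\xi$.
\end{proof}

\section{Small Discrepancy for All Gaussians}\label{sec:disc}

Given $n\ge2$ points, repeatedly match and remove a closest remaining pair. This gives $m=\lfloor n/2\rfloor$ pairs $(p_j,q_j)$, with lengths $\ell_j=\|p_j-q_j\|$. Either end of a pair may be called $p_j$. For every $\ell$, the endpoints of the pairs of length at least $\ell$ are at mutual distance at least $\ell$, because the first such pair was closest among the points then remaining. Put $v_j=\delta_{p_j}-\delta_{q_j}$.

Let $\beta=8d$. For $b\in\Z$, \emph{block} $b$ is the set $\T\cap[\beta^b,\beta^{b+1})$. Every block has at most $T=O(d\log(2d))$ elements. For $t$ in block $b$, call pair $j$
\[
\text{\emph{long} if }\ell_j^2\ge\beta^{1-b},\qquad
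\text{\emph{short} if }\ell_j^2<\beta^{-2-b},\qquad
\text{\emph{medium} otherwise.}
\]
The type depends only on the block, and each pair is medium in exactly three blocks. Long pairs have $t\ell_j^2\ge8d$, short pairs have $t\ell_j^2<1/\beta$, and pairs that are not long have $t\ell_j^2<\beta^2$. For $y\in\R^m$ and $t\in\T$ set
\[
\Phi_ty=\sum_{j\text{ not long}}y_j\bigl(\phi_t(p_j)-\phi_t(q_j)\bigr).
\]
By Lemma~\ref{lem:pack}, the long pairs contribute at most $2$ to any query when $y\in[-1,1]^m$. With Lemma~\ref{lem:grid}, this gives
\begin{equation}\label{eq:reduce}
\Bigl\|\sum_jy_jv_j\Bigr\|_\G\le4+2\sup_{t\in\T,\,x\in\R^d}|\ip{\phi_t(x)}{\Phi_ty}|\qquad(y\in[-1,1]^m).
\end{equation}

\paragraph{One variance bound for every scale.}

\begin{lemma}\label{lem:var}
\emph{(a)} There are $\kappa=O(\log^3(2d))$ and a subspace $W\subset\R^m$ of codimension at most $m/100$ such that $\|\Phi_ty\|^2\le\kappa\|y\|^2$ for all $y\in W$ and $t\in\T$.

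\emph{(b)} There is a PSD matrix $M$ with diagonal entries
$O(\min\{\sqrt d\log(2d),\ \log^2(2d)\log(2n)\})$
such that $\|\Phi_ty\|^2\le y^{\mathsf T}My$ for all $y\in\R^m$ and $t\in\T$.
\end{lemma}
\begin{proof}
Let $\Phi_t^{\rm sh}y$ be the part of $\Phi_ty$ that comes from short pairs, and let $M_{\rm sh}$ be the matrix of the quadratic form $\sum_{t\in\T}\|\Phi_t^{\rm sh}y\|^2$. By \eqref{eq:feat} and a geometric series,
\[
(M_{\rm sh})_{jj}\le\sum_{t\in\T:\ t\ell_j^2<1/\beta}2t\ell_j^2\le\frac{2(d+1)}\beta\le1 .
\]
Let $A_b$ be the set of endpoints of the pairs that are medium in block $b$, so $\sum_b|A_b|=6m$. Let $B_by=\sum_{j\text{ medium}}y_jv_j\in\R^{A_b}$. For $t$ in block $b$, with $G_t$ the Gram matrix of $A_b$,
\begin{equation}\label{eq:split}
\|\Phi_ty\|^2\le2\,y^{\mathsf T}M_{\rm sh}y+2\,(B_by)^{\mathsf T}G_t(B_by).
\end{equation}
Given PSD matrices $M_b$ on $\R^{A_b}$ with diagonal entries at most $\kappa_0$, put
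\[
M=2M_{\rm sh}+2\sum_bB_b^{\mathsf T}M_bB_b .
\]
Each pair occurs in three terms of the sum, so $M_{jj}\le2+24\kappa_0$.

For (b), take $M_b$ from Lemma~\ref{lem:shell}, or from Lemma~\ref{lem:maj} with $\Lambda=n$, whichever bound is smaller. No eigenvalue of $G_t$ exceeds $n$, so in both cases $G_t\preceq M_b$ throughout block $b$. Now apply \eqref{eq:split}.

For (a), take $M_b$ from Lemma~\ref{lem:maj} with $\Lambda=1200T$, so that $\kappa_0=O(\log^3(2d))$. For each $b$ and each $t$ in block $b$, require $B_by$ to be orthogonal to the eigenvectors of $G_t$ with eigenvalue above $\Lambda$. This imposes at most $\sum_bT|A_b|/\Lambda=m/200$ linear conditions. Under them, \eqref{eq:split} gives $\|\Phi_ty\|^2\le y^{\mathsf T}My$ for all $t\in\T$. Also require $y$ to be orthogonal to the eigenvectors of $M$ with eigenvalue above $\kappa=200(2+24\kappa_0)$. By the trace bound there are at most $m/200$ of these.
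\end{proof}

\paragraph{From all queries to finitely many.}
We use chaining, as do~\cite{Tai22,BR23}. What matters here is that the count in (iii) below is local: it is bounded for each pair separately, whatever the spread of the points.

\begin{lemma}\label{lem:test}
There are $D=O(d\log(2d))$ and finite families $\cH_0,\cH_1,\dots$ of vectors in $\R^m$, only finitely many of them nonempty, such that:
\begin{enumerate}
\item[(i)] $\|\sum_jy_jv_j\|_\G\le12+2\sum_l\max_{h\in\cH_l}|\ip hy|$ for all $y\in[-1,1]^m$;
\item[(ii)] $|\ip hy|\le2^{1-l}\sup_{t\in\T}\|\Phi_ty\|$ for all $h\in\cH_l$ and $y\in\R^m$;
\item[(iii)] $\sum_{h\in\cH_l}|h_j|\le e^{(l+1)D}$ for every $j$, and $|\cH_l|\le m\,e^{(l+1)D}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $t\in\T$ and $l\ge0$ let $N_{t,l}=2^{-l}(dt)^{-1/2}\Z^d$. For $l\ge1$, give each $x\in N_{t,l}$ a nearest point $x'\in N_{t,l-1}$ as its parent. Then $\|x-x'\|\le2^{-l}/\sqrt t$, and each parent has at most $3^d$ children. For $t\in\T$ and $x\in N_{t,l}$ define a vector $h$ of level $l$ by
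\[
\ip hy=\ip{u}{\Phi_ty},\qquad
u=\begin{cases}\phi_t(x)&l=0,\\ \phi_t(x)-\phi_t(x')&l\ge1.\end{cases}
\]
By \eqref{eq:feat}, $\|u\|\le2^{1-l}$, which proves (ii). The union of the grids $N_{t,l}$ is dense. Telescoping along parents therefore bounds the supremum in \eqref{eq:reduce} by the sum over $l$ of the supremum of $|\ip hy|$ at level $l$.

We have $\|\nabla g_{t,x}(p)\|\le2\sqrt t\,e^{-t\|x-p\|^2/2}$. Summing one coordinate at a time shows, for every $p$, that
\[
\sum_{x\in N_{t,l}}e^{-t\|x-p\|^2/2}\le\bigl(1+2^l\sqrt{2\pi d}\bigr)^d\le\bigl(2^{l+2}\sqrt d\bigr)^d .
\]
Integrating the gradient along the segment from $q_j$ to $p_j$ gives
\[
\sum_{x\in N_{t,l}}|g_{t,x}(p_j)-g_{t,x}(q_j)|\le2\sqrt t\,\ell_j\bigl(2^{l+2}\sqrt d\bigr)^d .
\]
Pair $j$ occurs in $\Phi_t$ only when $\sqrt t\,\ell_j<\beta$, and the sum of $\sqrt t\,\ell_j$ over these $t\in\T$ is at most $4d\beta$. Counting parents as well, the sum of $|h_j|$ over level $l$ is at most
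\[
8d\beta\,(1+3^d)\bigl(2^{l+2}\sqrt d\bigr)^d\le e^{(l+1)D'}
\]
for some $D'=O(d\log(2d))$.

Let $\cH_l$ consist of the vectors of level $l$ with $\|h\|_1>2^{-l/2}$. Then $|\cH_l|\le m2^{l/2}e^{(l+1)D'}$, so (iii) holds with $D=D'+1$. Since $|h_j|\le2^{2-l}$, the family $\cH_l$ is empty for large $l$. For $y\in[-1,1]^m$, the omitted vectors add at most $\sum_l2^{-l/2}<4$ to the supremum in \eqref{eq:reduce}. This proves (i).
\end{proof}

From now on let $c_l=4\sqrt{(l+1)(D+6)}$. Note that $\sum_l2^{-l}c_l=O(\sqrt{d\log(2d)})$.

\paragraph{Partial colorings.}

\begin{lemma}\label{lem:partial}
For every $a\in[0,1]^m$ there is $z\in[-1,1]^m$ with at least $m/2$ coordinates equal to $\pm1$ and
\[
\Bigl\|\sum_ja_jz_jv_j\Bigr\|_\G=O\bigl(\sqrt d\,\log^2(2d)\bigr).
\]
\end{lemma}
\begin{proof}
Write $az=(a_jz_j)_j$, and take $W$ and $\kappa$ from Lemma~\ref{lem:var}(a). The subspace $W'=\{z:az\in W\}$ has codimension at most $m/100$. For $h\in\cH_l$, let $h'$ be the orthogonal projection of $ah$ onto $W'$. For $z\in W'$, Lemma~\ref{lem:test}(ii) gives
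\[
|\ip{h'}z|=|\ip h{az}|\le2^{1-l}\sqrt\kappa\,\|z\| .
\]
Hence $\|h'\|\le2^{1-l}\sqrt\kappa$.

Apply Theorem~\ref{thm:LM} to a basis of $(W')^\perp$ with threshold $0$, and to the vectors $h'$ with thresholds $c_l$. Its hypothesis holds because
\[
\frac m{100}+\sum_l|\cH_l|e^{-c_l^2/16}\le\frac m{100}+m\sum_le^{-6(l+1)}\le\frac m{16}.
\]
We obtain $z\in W'$ with $|\ip h{az}|\le2^{1-l}c_l\sqrt\kappa$ for all $h\in\cH_l$. By Lemma~\ref{lem:test}(i), the norm in question is $O(\sqrt{\kappa\,d\log(2d)})$.
\end{proof}

\paragraph{Full colorings.}
Here we use the balancing principle behind the proof of the Koml\'os conjecture by Guo, Fang and Lu~\cite{GFL26}, in the form given by Karingula and Lovett~\cite{KL26}. Appendix~\ref{sec:bal} recalls its proof for densities.

\begin{lemma}\label{lem:KL}
Let $\rho$ be a probability density on $\R^r$ with mean $\bar\xi$. Suppose that $s_1,\dots,s_m\in\R^r$ satisfy $\int|\rho(\xi+6s_j)-\rho(\xi)|\,d\xi\le2/3$ for all $j$. Then there are signs $\chi_j$ with $\bar\xi+\sum_j\chi_js_j\in\conv\{\rho>0\}$.
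\end{lemma}

It implies a version of Banaszczyk's theorem~\cite{Ban98} in which the union bound is taken separately for each vector.

\begin{lemma}\label{lem:local}
Let $s_1,\dots,s_m$ and $u_1,\dots,u_N$ be vectors of norm at most $1$ in $\R^r$. Let $\tau_1,\dots,\tau_N\ge2$ satisfy $\sum_i\ip{u_i}{s_j}^2e^{-\tau_i^2/2}\le1$ for every $j$. Then there are signs with $|\ip{u_i}{\sum_j\chi_js_j}|\le42\tau_i$ for every $i$.
\end{lemma}
\begin{proof}
Let $\psi_i(a)$ equal $1$ for $|a|\le\tau_i$, equal $\cos^2(|a|-\tau_i)$ for $\tau_i\le|a|\le\tau_i+\pi/2$, and vanish elsewhere. This function is even, log-concave and $C^1$. Consider the even probability density
\[
\rho(\xi)\propto e^{-\|\xi\|^2/2}\prod_i\psi_i(\ip{u_i}\xi).
\]
Fix $s=s_j$, and write $\rho=e^{-V}$ on the convex set $\{\rho>0\}$. The gradient of $\rho$ vanishes on the boundary of this set. Integration by parts along lines parallel to $s$ therefore gives
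\[
\E_\rho(\partial_sV)^2=\E_\rho\,\partial_s^2V=\|s\|^2+\sum_i\ip{u_i}s^2\,\E_\rho\bigl[(-\log\psi_i)''(\ip{u_i}\xi)\bigr].
\]
Let $\rho_i$ be the probability density obtained by omitting the $i$th factor, and let $\pi_i$ be the probability under $\rho_i$ that $|\ip{u_i}\xi|>\tau_i$. The product $\psi_i\cdot(-\log\psi_i)''$ equals $2$ on $\tau_i<|a|<\tau_i+\pi/2$ and is zero on $|a|<\tau_i$. So the $i$th expectation above is at most $2\pi_i/(1-\pi_i)$.

By Pr\'ekopa's theorem~\cite{Pre73}, marginals of log-concave functions are log-concave. Thus the marginal of $\rho_i$ in any unit direction is the standard Gaussian density times an even log-concave function. That function is nonincreasing on $[0,\infty)$, so $\pi_i$ is at most the corresponding Gaussian tail. Hence $\pi_i\le e^{-\tau_i^2/2}\le1/2$, and $\E_\rho(\partial_sV)^2\le1+4=5$.

By Cauchy--Schwarz, $\int|\partial_s\rho|\le\sqrt5$. Since $6\sqrt5/21<2/3$, Lemma~\ref{lem:KL} applies to the vectors $s_j/21$. It yields signs with $|\ip{u_i}{\sum_j\chi_js_j}|\le21(\tau_i+\pi/2)\le42\tau_i$.
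\end{proof}

\begin{proof}[Proof of the discrepancy bound in Theorem~\ref{thm:full}]
Take $M$ from Lemma~\ref{lem:var}(b) and add $I$ to make it invertible. Let $\kappa\ge1$ be its largest diagonal entry. Set
\[
s_j=\kappa^{-1/2}M^{1/2}e_j,\qquad u_h=2^{l-1}M^{-1/2}h,\qquad \tau_h=c_l\qquad(h\in\cH_l).
\]
Then $\|s_j\|\le1$, and $\|u_h\|\le1$ by Lemma~\ref{lem:test}(ii). Also $\ip{u_h}{s_j}=2^{l-1}\kappa^{-1/2}h_j$, and this number has absolute value at most $1$. By Lemma~\ref{lem:test}(iii),
\[
\sum_h\ip{u_h}{s_j}^2e^{-\tau_h^2/2}\le\sum_l2^le^{(l+1)D}e^{-8(l+1)(D+6)}\le1 .
\]
Lemma~\ref{lem:local} gives $y\in\{-1,1\}^m$ with $|\ip hy|\le84\cdot2^{-l}c_l\sqrt\kappa$ for all $h\in\cH_l$. Color $p_j$ by $y_j$ and $q_j$ by $-y_j$. An unmatched point gets either color and adds at most $1$. By Lemma~\ref{lem:test}(i), the discrepancy is $O(\sqrt{\kappa\,d\log(2d)})$, which is the stated bound.
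\end{proof}

\subsection{From Colorings to $\eps$-Samples}\label{sec:samples}

The weighted reduction moves mass among the light points only, a device familiar from approximation by zonotopes~\cite{Mat96}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $\mu$ be a probability measure supported on $n\ge20$ points. At least $n/2$ of them have weight at most $2/n$. Match these greedily, obtaining $m\ge n/5$ pairs. Name the ends so that $\mu(p_j)\le\mu(q_j)$, and put $a_j=n\mu(p_j)/2\le1$.

Take $z$ from Lemma~\ref{lem:partial}. After replacing $z$ by $-z$ if necessary, at least $m/4\ge n/20$ of its coordinates equal $1$. Let
\[
\mu'=\mu-\frac2n\sum_ja_jz_jv_j .
\]
Then $\mu'(p_j)=(1-z_j)\mu(p_j)\ge0$ and $\mu'(q_j)=\mu(q_j)+z_j\mu(p_j)\ge0$. So $\mu'$ is a probability measure on at most $19n/20$ of the points, and
\begin{equation}\label{eq:step}
\gn{\mu'-\mu}=O\bigl(\sqrt d\,\log^2(2d)/n\bigr).
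\end{equation}
Start with $\mu_P$ and repeat this step while more than $N\ge20$ points remain. The supports shrink geometrically, so the total error is $O(\sqrt d\log^2(2d)/N)$. This proves the first bound.

The $n$ points in a step lie in an affine subspace of dimension at most $n$. On that subspace, $g_{t,x}$ is a multiple, by a factor at most $1$, of the Gaussian centered at the projection of $x$. Thus \eqref{eq:step} also holds with $n$ in place of $d$. The total error is then $O(\log^2N/\sqrt N)$, which proves the second bound.
\end{proof}

For unweighted samples, suppose $\gn\chi\le\Delta\le n/3$ and, by symmetry, $s=\sum_p\chi(p)\ge0$. The positive class $S$ has $(n+s)/2\le2n/3$ points, and
\begin{equation}\label{eq:halve}
\mu_S-\mu_P=\frac{\chi-s\,\mu_P}{n+s},\qquad\text{so}\qquad\gn{\mu_S-\mu_P}\le\frac{2\Delta}n .
\end{equation}
Repeat while more than $N$ points remain. If $\Delta(n)$ is either bound in Theorem~\ref{thm:full}, the errors sum to $O(\Delta(N)/N)$. Choosing $N$ to make this at most $\eps$ completes the proof of that theorem.

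\section{Extensions}

\paragraph{A deterministic algorithm.}
In fixed dimension, elementary linear algebra replaces the tools above. We run the floating-colors method of Beck and Fiala~\cite{BF81} up a quadtree. We work in the usual real RAM model in which a compressed quadtree can be built in $O_d(n\log n)$ time~\cite{Har11}.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Rescale so that $P\subset[0,1)^d$. Let $r=\binom{2d}d$ be the dimension of the space of polynomials of degree at most $d$. Maintain $z\in[-1,1]^P$, initially zero, and call $p$ \emph{floating} if $|z_p|<1$.

Process the dyadic cubes from small to large. While the current cube $C$ has more than $r$ floating points, choose $r+1$ of them. Find a nonzero signed measure on these that annihilates all polynomials of degree at most $d$. Move $z$ along it until one more coordinate reaches $\pm1$. After the root has been processed, round the remaining floating points arbitrarily to obtain $\chi$.

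A cube starts with at most $2^dr$ floating points. So the net change $\sigma_C$ made at $C$ has total variation $O_d(1)$, is supported in $C$, and annihilates the polynomials of degree at most $d$. Work is done only at cubes with at least two nonempty children, and each takes $O_d(1)$ operations. The total time is $O_d(n\log n)$.

Fix $g=g_{t,x}$ and put $\bar g(p)=e^{-t\|x-p\|^2/2}$. Let $s$ be the integer power of two with $1\le s\sqrt t<2$. For $i\ge0$, the sum of $\sup_C\bar g$ over the dyadic cubes of side $2^{-i}s$ is $O_d(2^{id})$. Let $z^{(s)}$ be the sum of $\sigma_C$ over the cubes of side at most $s$.

The difference $\chi-z^{(s)}$ has entries of absolute value at most $2$, and at most $r$ nonzero entries in each cube of side $s$. Hence $|(\chi-z^{(s)})(g)|=O_d(1)$.

The derivatives of $g$ of order $d+1$ are bounded by $O_d(t^{(d+1)/2})\,\bar g$. For a cube of side $2^{-i}s$, Taylor's theorem therefore gives $|\sigma_C(g)|=O_d(2^{-i(d+1)})\sup_C\bar g$. Summing over cubes and over $i$, we get $|z^{(s)}(g)|=O_d(\sum_i2^{-i})=O_d(1)$.

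Thus $\gn\chi=O_d(1)$. Repeating \eqref{eq:halve} gives a sample of size $O_d(1/\eps)$. The sets shrink geometrically, so the total time is still $O_d(n\log n)$.
\end{proof}

\paragraph{Further kernels.}
Since \eqref{eq:goal} is uniform, the kernel and the bandwidth may depend on the query or on the sample itself. Signed mixtures $\int e^{-tr^2}d\nu(t)$ are covered with error $\eps$ times the total variation of $\nu$. On the unit sphere, $e^{-\alpha(1-\ip xp)}=g_{\alpha/2,x}(p)$, so one sample also serves the exponential kernel at every temperature.

\paragraph{Lower bounds.}
Appendix~\ref{sec:lb} proves two lower bounds, both for weighted subsets:
\begin{itemize}
\item one Gaussian kernel needs $\Omega(\min\{\sqrt d/\eps,1/\eps^2\})$ points;
\item a sample that serves Gaussians of all covariance matrices needs $\Omega_d(\eps^{-2d/(d+1)})$ points.
\end{itemize}
The second shows that, for $d\ge2$, the shape of the kernel's level sets cannot be left open in the way its bandwidth and profile can.

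\subsection{Future Directions}

We do not know whether the factor $\log^2(2d)$ in Theorem~\ref{thm:main} can be removed, or whether the same size is possible without weights. For the latter it would be enough to turn Lemma~\ref{lem:partial} into a full coloring without paying for each round of partial coloring.

Theorems~\ref{thm:main} and~\ref{thm:full} are existence statements, and we have not analyzed their running time. The constants in Theorem~\ref{thm:alg} grow at least exponentially with $d$. A fast algorithm with nearly optimal dependence on $d$ would be valuable.

\appendix

\section{Lower Bounds}\label{sec:lb}

\paragraph{One Gaussian.}
We follow the idea of Phillips and Tai~\cite{PT20}. Let
\[
d'=\min\{d,\lfloor1/(36\eps^2)\rfloor\}\ge1,\qquad L=\lfloor1/(6\eps\sqrt{d'})\rfloor\ge1 .
\]
Let $P$ consist of $L$ widely separated translates of $\{e_1,\dots,e_{d'}\}$, so $n=Ld'$. Suppose $\mu$ is supported on at most $n/2$ points. In some translate, which we move to the origin, $\mu$ misses the points indexed by a set $J$ with $|J|\ge d'/2$.

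Put $x=|J|^{-1/2}\sum_{i\in J}e_i$. On this translate, $g_{1,x}-g_{1,-x}$ vanishes outside $J$. On $J$ it equals $2e^{-2}\sinh(2|J|^{-1/2})\ge4e^{-2}|J|^{-1/2}$. The other translates contribute an amount $o(1)$ that tends to zero, uniformly in $\mu$, as they are moved apart. So one of the queries $\pm x$ has error at least
\[
\frac{2e^{-2}\sqrt{d'/2}}n-o(1)>\frac{\sqrt{d'}}{6n}\ge\eps .
\]
Any sample therefore has more than $n/2\ge\sqrt{d'}/(24\eps)$ points. This completes the proof of Theorem~\ref{thm:main}.

\paragraph{All covariance matrices.}
We use the standard Fourier method; see~\cite{Mat99}. Let $P=\{1,\dots,k\}^d$, let $\mu$ be supported on at most half of $P$, and put $\sigma=\mu-\mu_P$. Then $\|\sigma\|_1\le2$ and $\|\sigma\|_2^2\ge k^{-d}/2$. Suppose the error is at most $\eps$ for all Gaussians of all covariances. Passing to degenerate limits, for $\xi\ne0$ the function
\[
F_\xi(b)=\sum_p\sigma(p)e^{-(\ip\xi p-b)^2}
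\]
satisfies $|F_\xi|\le\eps$. For $\xi\in[0,2\pi]^d$, the numbers $\ip\xi p$ lie in an interval of length $O_d(k)$. Hence $\int F_\xi^2=O_d(k\eps^2+e^{-k^2})$.

With $\hat\sigma(\xi)=\sum_p\sigma(p)e^{i\ip\xi p}$, Plancherel's theorem gives
\[
\int F_\xi^2=\frac12\int e^{-\tau^2/2}|\hat\sigma(\tau\xi)|^2\,d\tau .
\]
For $\tau\in[1,2]$, the average of $|\hat\sigma(\tau\xi)|^2$ over $\xi\in[0,2\pi]^d$ is at least $2^{-d}\|\sigma\|_2^2$, by orthogonality. It follows that $k^{-d}=O_d(k\eps^2+e^{-k^2})$. For small $\eps$ this fails when $k=\lfloor c\,\eps^{-2/(d+1)}\rfloor$ and $c>0$ is small enough in terms of $d$. So more than $k^d/2=\Omega_d(\eps^{-2d/(d+1)})$ points are needed.

\section{Proof of the Balancing Lemma}\label{sec:bal}

This is the splitting argument of~\cite{KL26}, written for densities. We prove Lemma~\ref{lem:KL} by induction on $m$. For the induction, allow densities on $\R^r\times\{0,1\}^i$ for any $i\ge0$, with shifts acting on the first factor. When $m=0$, the claim is that the mean of a distribution in finite dimension lies in the convex hull of any set of full measure.

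For $m\ge1$ let $u=3s_m$, and add one binary coordinate:
\[
\tilde\rho(\xi,0)=\tfrac12\max\{\rho(\xi+u),\rho(\xi-u)\},\qquad
\tilde\rho(\xi,1)=\tfrac12\min\{\rho(\xi+u),\rho(\xi-u)\}.
\]
This is a probability density with mean $(\bar\xi,\alpha)$, where
\[
\alpha=\frac12\Bigl(1-\frac12\int|\rho(\xi+6s_m)-\rho(\xi)|\Bigr)\ge\frac13 .
\]
Sorting a pair of numbers does not increase $\ell_1$ distances. So $\tilde\rho$ satisfies the hypothesis for $s_1,\dots,s_{m-1}$. By induction there are signs such that, with $\zeta=\bar\xi+\sum_{j<m}\chi_js_j$, the point $(\zeta,\alpha)$ is a convex combination of points where $\tilde\rho>0$.

In this combination, the points $(\xi,1)$ have total weight $\alpha$, and for them both $\xi+u$ and $\xi-u$ lie in $\{\rho>0\}$. For the points $(\xi,0)$, at least one of the two does. Hence $\zeta+\theta u\in\conv\{\rho>0\}$ for all $\theta$ in a closed subinterval of $[-1,1]$ of length $2\alpha\ge2/3$. Such an interval contains $1/3$ or $-1/3$, and this determines the sign $\chi_m$. \qed

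\end{document}
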